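\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\lo}{\underline{\delta}}
\newcommand{\hi}{\overline{\delta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TH}{\tilde{\nabla}^2}
\newcommand{\cF}{\mathcal{F}}
\begin{document}
\title{A Short Proof of Viaclovsky's Existence Theorem for
Fully Nonlinear Elliptic Equations on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $(N,g)$ be a smooth compact Riemannian manifold without boundary, of
dimension $n \geq 1$, and fix $1 \leq k \leq n$. This note concerns the
equation
\begin{align}
\label{main}
\sigma_k^{1/k} \left( \nabla^2 u + du \otimes du - \frac{|\nabla u|^2}{2}g
+ S \right) = \psi(x,u).
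\end{align}
Here $S$ is a symmetric $2$-tensor, $\psi$ is a positive function on
$N \times \mathbf{R}$, and $\sigma_k$ acts on the eigenvalues with respect
to $g$.
\begin{definition}
For $\lambda \in \mathbf{R}^n$ put
$\sigma_k(\lambda) = \sum_{i_1 < \dots < i_k} \lambda_{i_1} \cdots
\lambda_{i_k}$. The cone $\Gamma_k^+$ is the connected component of
$\{\sigma_k > 0\}$ to which $(1, \dots, 1)$ belongs. A symmetric matrix or
tensor is said to lie in $\Gamma_k^+$ when its vector of eigenvalues does.
\end{definition}
There are two hypotheses. The first is
\begin{align}
\label{i}
S \in \Gamma_k^+ \quad \mbox{on } N,
\end{align}
and the second is that, for some constants $\lo < 0 < \hi$,
\begin{align}
\label{ii}
\psi(x, \lo) < \sigma_k^{1/k}(S) < \psi(x, \hi) \quad \mbox{on } N.
\end{align}
No monotonicity of $\psi$ in $u$ is assumed, and nothing is assumed about the
curvature of $g$. We give a short proof of the main theorem of \cite{V}.
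\begin{theorem}[Viaclovsky]
\label{maintheorem}
Let $S$ and $\psi$ be smooth and satisfy \eqref{i} and \eqref{ii}. Then
\eqref{main} has a solution $u \in C^{\infty}(N)$ with $\lo < u < \hi$.
\end{theorem}

The proof in \cite{V} builds on work of Yanyan Li \cite{Li1}. It consists of
a $C^0$ estimate, which uses a convexity lemma for admissible functions, a
gradient estimate, and a separate Hessian estimate. These are then carried
along a homotopy from $\sigma_k^{1/k}$ to $\sigma_1$, and the solution is
produced by the degree theory of \cite{Li2}.

We instead write $W$ for the tensor in \eqref{main} and solve
\begin{align}
\label{flow}
u_t = \sigma_k^{1/k}(W) - \psi(x,u), \qquad u(\cdot,0) = \lo.
\end{align}
The speed $u_t$ is positive at the start and remains so. This one fact keeps
$W$ away from the boundary of the cone, traps $u$ between $\lo$ and $\hi$,
and yields convergence. The derivatives are controlled by a single
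application of the maximum principle, to
\begin{align}
\label{Q}
Q = \Delta u + |\nabla u|^2 + \Lambda e^{-u},
\end{align}
where $\Lambda$ is a large constant. Thus no degree theory, homotopy, or
separate gradient estimate is needed. We quote only the basic algebraic
properties of $\sigma_k$ and the standard local theory of parabolic
equations. The latter includes the Evans--Krylov estimate, whose elliptic
version plays the same part in \cite{V}.

\subsection{Conformal Geometry}
If $n \geq 3$ and $S$ is the Schouten tensor of $g$, then $W$ is the Schouten
tensor of $e^{-2u}g$. Most later work on \eqref{main} was done in this
setting. Local estimates were proved by Guan and Wang \cite{GW1}, and
simplified or extended in \cite{STW}, \cite{Chen} and \cite{Wang}.

The closest of these to our argument is the paper of Sophie Chen
\cite{Chen}. She introduced the test function $\Delta u + |\nabla u|^2$, and
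found the cancellation that gives a second order estimate directly from a
$C^0$ bound. For \eqref{main}, the structure conditions of that estimate hold
when $n \geq 3$. Her estimate followed by the degree argument is the shortest
earlier route to Theorem~\ref{maintheorem} that we know. Formula \eqref{key}
below is her cancellation, rearranged as a tensor identity that holds at
every point and does not involve the equation. In this form it takes a few
lines to prove, and it applies to the flow with no additional terms to
estimate. The last summand in \eqref{Q} removes the restriction on $n$. That
a two-sided bound on $u$ can supply a favorable gradient term was already
remarked by Sheng, Trudinger and Wang \cite[Section 3.1]{STW}.

Flows for the $\sigma_k$-curvature were studied in \cite{GW2} and \cite{STW}.
The flow in \cite{STW} resembles \eqref{flow}, but it is made logarithmic for
small $\sigma_k$ in order to preserve the cone, and its gradient and Hessian
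are estimated separately. The idea of flowing monotonically from a barrier is
classical: see Sattinger \cite{Sat} for semilinear equations and Gerhardt
\cite{Ger1} for hypersurfaces of prescribed curvature. What is offered here
is the combination of this idea with \eqref{Q}, and the short proof that
results.

\section{Ellipticity}
\label{ellip}
We compute in orthonormal frames and sum over repeated indices. Subscripts
$i,j,l,m$ on a function, or after a comma, denote covariant derivatives. For
a symmetric matrix $A \in \Gamma_k^+$, write $F(A) = \sigma_k^{1/k}(A)$ and
$F^{ij}(A) = \partial F / \partial A_{ij}$. The following facts are classical
\cite{Garding}, \cite{CNS}.
\begin{proposition}
\label{cone}
The symmetric matrices in $\Gamma_k^+$ form an open convex cone, and
$\Gamma_k^+ \subset \Gamma_j^+$ for $j \leq k$. On this cone $F$ is smooth
and concave, and the matrix $(F^{ij})$ is positive definite.
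\end{proposition}
Since $F$ is concave and homogeneous of degree one,
\begin{align}
\label{support}
F^{ij}(A)A_{ij} = F(A), \qquad F^{ij}(A)B_{ij} \geq F(B) > 0
\qquad \mbox{for } A, B \in \Gamma_k^+.
\end{align}
The choice $B = I$ gives
\begin{align}
\label{trace}
\cF := F^{ii}(A) \geq F(I) \geq 1.
\end{align}
Moreover $\tr A > 0$, and the formula $(\tr A)^2 - |A|^2 = 2\sigma_2(A)$
shows that
\begin{align}
\label{norm}
|A| < \tr A \qquad \mbox{if } k \geq 2.
\end{align}

\begin{definition}
A function $u \in C^2(N)$ is {\em admissible} if the tensor
$$W = W[u] = \nabla^2 u + du \otimes du - \frac{|\nabla u|^2}{2}g + S$$
lies in $\Gamma_k^+$ at every point.
\end{definition}
The derivative of $W[u]$ in the direction of a function $h$ is
\begin{align}
\label{hessian}
(\TH h)_{ij} := h_{ij} + u_i h_j + u_j h_i - u_m h_m g_{ij},
\end{align}
which is the Hessian of $h$ in the metric $e^{-2u}g$. For admissible $u$, the
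operator
$$Lh := F^{ij}(W)(\TH h)_{ij}$$
is therefore elliptic, and it has no term of order zero.

Next we state the parabolic theory that will be used. For part (a) see
\cite[Section 2.5]{Ger2}. Part (b) is the parabolic Evans--Krylov estimate
\cite{Krylov} followed by the Schauder estimates; see also
\cite[Chapter XIV]{Lieb} and \cite[Appendix A]{BH}.
\begin{proposition}
\label{parabolic}
Consider on $N$ an equation $u_t = \Phi(x,u,\nabla u,\nabla^2 u)$. Assume
that $\Phi(x,z,p,r)$ is smooth on an open set $\mathcal{U}$ whose slices in
$r$ are convex, that $\Phi$ is concave in $r$, and that
$(\partial \Phi/\partial r_{ij})$ is positive definite.

{\em (a)} For smooth initial data with $2$-jet in $\mathcal{U}$, there is a
unique smooth solution for a short time.

{\em (b)} Let $u$ be a smooth solution on $N \times [0,T)$,
$T \leq \infty$, such that $(x,u,\nabla u,\nabla^2 u)$ stays in a compact
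subset of $\mathcal{U}$. Then for any $t_0 \in (0,T)$, each derivative of $u$
is bounded on $N \times [t_0,T)$.
\end{proposition}
By Proposition~\ref{cone}, this applies to \eqref{flow}, with $\mathcal{U}$
the set of jets for which $W \in \Gamma_k^+$. The constant $\lo$ is
admissible by \eqref{i}. Hence \eqref{flow} has a smooth admissible solution
on a maximal interval $[0,T)$, and from now on $u$ denotes this solution.

\section{$C^0$ estimate}
\label{C0}
\begin{proposition}
\label{C0estimate}
On $N \times [0,T)$ we have $u_t > 0$ and $\lo \leq u < \hi$. Consequently
\begin{align}
\label{lower}
F(W) \geq \psi_0 := \min_{N \times [\lo,\hi]} \psi > 0.
\end{align}
\end{proposition}
The upper bound comes from the following observation.
\begin{lemma}
\label{touch}
If $v$ is admissible and $F(W[v]) \geq \psi(x,v)$, then $\max_N v \neq \hi$.
\end{lemma}
\begin{proof}
Suppose that $v(x) = \max_N v = \hi$. At $x$ we have $W[v] = \nabla^2 v + S$
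with $\nabla^2 v \leq 0$. By \eqref{support} and \eqref{ii},
$$F(W[v]) \leq F^{ij}(S)(v_{ij} + S_{ij}) \leq F(S) < \psi(x,\hi),$$
contrary to the assumption.
\end{proof}
\begin{proof}[Proof of Proposition \ref{C0estimate}]
Differentiating \eqref{flow} in time gives the linear parabolic equation
$$\partial_t u_t = L u_t - \psi_u u_t.$$
Its coefficients are bounded on $N \times [0,T']$ for each $T' < T$, and
initially $u_t = F(S) - \psi(x,\lo) > 0$. By the maximum principle $u_t$
remains positive. It follows that $u \geq \lo$ and $F(W) > \psi(x,u)$. The
continuous function $t \mapsto \max_N u(\cdot,t)$ starts below $\hi$, and by
Lemma~\ref{touch} it never equals $\hi$. Thus $u < \hi$, and \eqref{lower}
follows.
\end{proof}

\section{$C^1$ and $C^2$ estimates}
\label{C2}
\begin{proposition}
\label{C2estimate}
Both $|\nabla u|$ and $|\nabla^2 u|$ are bounded on $N \times [0,T)$.
\end{proposition}
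We set
$$H = \Delta u + |\nabla u|^2, \qquad D = \Delta + 2\nabla_{\nabla u}, \qquad
E = 1 + |\nabla u|^2 + |\nabla^2 u|.$$
The operator $D$ acts on tensors as well as on functions. On functions it is
the linearization of $H$, so that $H_t = D u_t$. In this section, constants
(including those implied by the symbol $O$) depend only on
$g, S, \psi, \lo, \hi$ and $k$.

The proof rests on two identities, which hold for any smooth function $u$.
\begin{lemma}
\label{identities}
We have
\begin{align}
\label{key}
\TH H &= DW + |\nabla^2 u|^2 g + O(E),\\
\label{exp}
\TH (e^{-u}) &= e^{-u} \Big( S - W + \frac{|\nabla u|^2}{2} g \Big).
\end{align}
\end{lemma}
\begin{proof}
By the Ricci identities, reordering the indices changes a third derivative of
$u$ by $O(|\nabla u|)$, and a fourth derivative by
$O(|\nabla u| + |\nabla^2 u|)$. From the definition of $W$,
$$W_{ij,l} = u_{ijl} + u_i u_{jl} + u_j u_{il} - u_m u_{ml} g_{ij}
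+ S_{ij,l}.$$
Differentiating once more and comparing with \eqref{hessian}, we find
\begin{align*}
W_{ij,ll} &= \big( u_{ijll} + u_i u_{jll} + u_j u_{ill}
- u_m u_{mll} g_{ij} \big) + 2u_{il}u_{jl} - |\nabla^2 u|^2 g_{ij}
+ S_{ij,ll}\\
&= (\TH \Delta u)_{ij} + 2u_{il}u_{jl} - |\nabla^2 u|^2 g_{ij} + O(E).
\end{align*}
On the other hand,
\begin{align*}
(\TH |\nabla u|^2)_{ij} &= 2u_{il}u_{jl}
+ 2u_l \big( u_{lij} + u_i u_{lj} + u_j u_{li} - u_m u_{lm} g_{ij} \big)\\
&= 2u_{il}u_{jl} + 2u_l W_{ij,l} + O(E).
\end{align*}
Eliminating $2u_{il}u_{jl}$ between these two formulas gives \eqref{key}.
Finally, \eqref{hessian} yields
$\TH(e^{-u}) = e^{-u}(-\nabla^2 u - du \otimes du + |\nabla u|^2 g)$, which
is \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C2estimate}]
We abbreviate $F^{ij} = F^{ij}(W)$. Concavity of $F$ gives
$D(F(W)) \leq F^{ij}(DW)_{ij}$. Since $\lo \leq u \leq \hi$, the chain rule
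gives $D(\psi(x,u)) = O(E)$. Hence
$$H_t = D u_t \leq F^{ij}(DW)_{ij} + O(E).$$
Now contract \eqref{key} with $F^{ij}$ and subtract this inequality. Using
$|F^{ij}X_{ij}| \leq \cF |X|$ and $\cF \geq 1$, we obtain a constant $C_1$
with
\begin{align}
\label{first}
(L - \partial_t) H \geq \cF \big( |\nabla^2 u|^2 - C_1 E \big).
\end{align}
Next contract \eqref{exp} with $F^{ij}$. By \eqref{support} and \eqref{flow},
\begin{align}
\label{second}
\begin{split}
(L - \partial_t) e^{-u}
&= e^{-u} \Big( F^{ij}S_{ij} - F(W) + \frac{\cF}{2}|\nabla u|^2 + u_t \Big)\\
&\geq e^{-u} \Big( \frac{\cF}{2}|\nabla u|^2 - \psi \Big).
\end{split}
\end{align}
Take $\Lambda = 2(C_1+1)e^{\hi}$ and $Q = H + \Lambda e^{-u}$. Combining
\eqref{first} and \eqref{second}, and using $\cF \geq 1$ again, we arrive at
\begin{align}
\label{third}
(L - \partial_t) Q \geq \cF \big( |\nabla^2 u|^2 - C_1 |\nabla^2 u|
+ |\nabla u|^2 - C_2 \big).
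\end{align}

Let $T' < T$, and consider a point where $Q$ attains its maximum over
$N \times [0,T']$. If $t = 0$ there, the maximum is $\Lambda e^{-\lo}$. If
$t > 0$, then $(L - \partial_t)Q \leq 0$ at that point, so \eqref{third}
bounds $|\nabla u|$ and $|\nabla^2 u|$, and therefore $Q$, at that point. In
both cases the bound is independent of $T'$. Thus $H \leq Q \leq C$ on
$N \times [0,T)$, and so
\begin{align*}
\tr W + \frac{n}{2}|\nabla u|^2 = H + \tr S \leq C.
\end{align*}
Both terms on the left are nonnegative, so both are bounded.

If $k \geq 2$, then \eqref{norm} bounds $W$, and hence $\nabla^2 u$. If
$k = 1$, the flow is the heat equation
$$u_t - \Delta u = \Big( 1 - \frac{n}{2} \Big)|\nabla u|^2 + \tr S
- \psi(x,u),$$
whose right side we have just shown to be bounded. Away from $t=0$, the
linear interior $L^p$ estimates with $p > n+2$ bound $u$ and $\nabla u$ in a
parabolic H\"older norm, and the Schauder estimates then bound $\nabla^2 u$
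\cite[Chapters IV and VII]{Lieb}. Near $t=0$ the bound holds because $u$ is
smooth there.
\end{proof}

\section{Existence}
\label{existence}
\begin{proof}[Proof of Theorem \ref{maintheorem}]
The set $\{A \in \Gamma_k^+ : F(A) \geq \psi_0\}$ is closed, because
$\sigma_k$ vanishes on the boundary of the cone. Propositions
\ref{C0estimate} and \ref{C2estimate} therefore confine
$(x,u,\nabla u,\nabla^2 u)$ to a compact subset of $\mathcal{U}$. By
Proposition~\ref{parabolic}(b), each derivative of $u$ is bounded on
$N \times [t_0,T)$ for a fixed $t_0 \in (0,T)$. Since $u$ is increasing in
$t$ and bounded, the Arzel\`a--Ascoli theorem shows that $u(\cdot,t)$
converges in $C^{\infty}(N)$, as $t \to T$, to a function $u_*$. This
function is admissible, and $\lo < u_* \leq \hi$.

If $T$ were finite, Proposition~\ref{parabolic}(a) with initial data $u_*$
would continue the flow past $T$. So $T = \infty$. By \eqref{flow},
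$$u_t \longrightarrow F(W[u_*]) - \psi(x,u_*) \qquad \mbox{as }
t \to \infty,$$
and this limit vanishes at every point because $u$ is bounded. Thus $u_*$
solves \eqref{main}. Lemma~\ref{touch} applied to $u_*$ gives $u_* < \hi$,
which completes the proof.
\end{proof}

\end{document}
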